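\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\HH}{H}
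\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\Gid}{\mathsf{Gid}}
\DeclareMathOperator{\Gdim}{\mathsf{G-dim}}
\DeclareMathOperator{\Hdim}{\mathsf{H-dim}}
\DeclareMathOperator{\rpdim}{\mathsf{red-pd}}
\DeclareMathOperator{\rGdim}{\mathsf{red-G-dim}}
\DeclareMathOperator{\rHdim}{\mathsf{red-H-dim}}

\begin{document}

\title{Gorenstein rings, embeddings, and reducing dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D05, 13D07, 13C60, 13H10}
\keywords{Gorenstein ring, (Gorenstein) injective dimension, reducing Gorenstein dimension, reducing projective dimension, resolving subcategory, syzygy}

\begin{abstract}
We prove that a commutative Noetherian local ring is Gorenstein as soon as one nonzero finitely generated module has finite Gorenstein injective dimension and finite reducing Gorenstein dimension. This removes the depth hypothesis from a characterization due to Celikbas, Dey, Kobayashi and Matsui, weakens its hypothesis on injective dimension, and answers a question of Araya, Celikbas, Cook and Kobayashi. We also show that the embedding property behind such characterizations is the only obstruction to passing finiteness of a reducing dimension from a syzygy back to the module. This leads to a residue field test for reducing dimensions that is valid over every local ring.
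\end{abstract}

\maketitle

\section{Introduction}

In this paper $(R,\m,k)$ is a commutative Noetherian local ring. Modules are finitely generated, with the exception of (Gorenstein) injective modules and the terms of complexes.

The reducing projective dimension $\rpdim_R$ and the reducing Gorenstein dimension $\rGdim_R$ were defined by Araya and Celikbas \cite{AC}, and in the form used here by Araya and Takahashi \cite{AT}. They count how many extensions of a prescribed shape are needed to turn a module into one of finite projective, respectively Gorenstein, dimension. Both can be finite for the residue field of a ring that is not Gorenstein. Nevertheless, Celikbas, Dey, Kobayashi and Matsui showed that $\rGdim_R$ detects the Gorenstein property. Their theorem includes the following statement.

\begin{thm}[{\cite[Theorem 3.12]{CDKM}}]\label{old}
The following are equivalent:
\begin{enumerate}[\rm(i)]
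\item $R$ is Gorenstein.
\item Every $R$-module has finite reducing Gorenstein dimension.
\item Some $R$-module $M\ne0$ satisfies $\id_R(M)<\infty$, $\rGdim_R(M)<\infty$ and $\depth M\ge\depth R$.
\end{enumerate}
\end{thm}

Condition (iii) is modeled on theorems of Foxby \cite{F} and Holm \cite{H}: the ring is Gorenstein if a nonzero module of finite injective dimension has finite projective, respectively Gorenstein, dimension. Those theorems make no assumption on depth. The assumption in (iii) is a severe one, since it confines $M$ to direct sums of copies of a canonical module. Araya, Celikbas, Cook and Kobayashi \cite{ACCK} raised the general problem and settled special cases of it.

\begin{ques}[\cite{ACCK}]\label{q}
If an $R$-module $M\neq0$ satisfies $\id_R(M)<\infty$ and $\rGdim_R(M)<\infty$, is $R$ Gorenstein?
\end{ques}

Our main result gives a positive answer, even when the injective dimension is replaced by the Gorenstein injective dimension $\Gid_R$.

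\begin{thm}[Theorem \ref{gor}]\label{A}
The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $R$ is Gorenstein.
\item Some $R$-module $M\ne0$ satisfies $\id_R(M)<\infty$ and $\rGdim_R(M)<\infty$.
\item Some $R$-module $M\ne0$ satisfies $\Gid_R(M)<\infty$ and $\rGdim_R(M)<\infty$.
\item Some $R$-module of finite reducing Gorenstein dimension has a submodule $N$ with $\depth N=0$ and $\Gid_R(N)<\infty$.
\end{enumerate}
\end{thm}

The case $\rGdim_R(M)=0$ of (iii)$\implies$(i) is contained in a recent theorem of Kimura \cite{Ki}. Our proof does not use that result. We show that, over a ring that is not Gorenstein, every homomorphism from a module of finite Gorenstein injective dimension to a module of finite projective dimension induces zero on $\Ext_R(k,-)$.

The proofs of Theorems \ref{old} and \ref{A} use reducing dimensions only to embed a module, with a controlled cokernel, into a module of finite homological dimension. Such embeddings were tied to the Gorenstein property in \cite{AB, TYY}. Our second result is a converse: apart from a condition on high syzygies, the existence of this embedding is all that finiteness of a reducing dimension means. We write $\res M$ for the smallest resolving subcategory containing $M$, and $\thick M$ for the smallest thick subcategory containing $M$ and $R$.

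\begin{thm}[Theorems \ref{desc} and \ref{inv}]\label{B}
Let $\Hdim$ be $\pd$ or $\Gdim$. An $R$-module $M$ satisfies $\rHdim_R(M)<\infty$ if and only if both conditions below hold.
\begin{enumerate}[\rm(a)]
\item There is an exact sequence $0\to M\to P\to C\to0$ with $\Hdim_R(P)<\infty$ and $C\in\res M$.
\item $\rHdim_R(\Omega^iM)<\infty$ for some $i\ge0$.
\end{enumerate}
When $\Hdim=\pd$, condition {\rm(b)} depends only on $\thick M$.
\end{thm}

Over a Gorenstein ring, and for $c\le2$, the bound $\rpdim_R(k)\le c$ passes to all modules; see \cite[Theorem 4.1]{CDKM}. By Theorem \ref{old}, finiteness cannot pass to all modules when $R$ is not Gorenstein. The following residue field test needs no assumption on the ring.

\begin{thm}[Theorem \ref{resfield}]\label{C}
Let $\Hdim$ be $\pd$ or $\Gdim$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\rHdim_R(k)<\infty$.
\item $k\in\thick N$ for some $R$-module $N$ with $\rHdim_R(N)<\infty$.
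\item $\rHdim_R(M)<\infty$ for every $R$-module $M$ that embeds in a module of finite projective dimension and satisfies $\res M=\res k$.
\end{enumerate}
\end{thm}

The embedding in (iii) is necessary for the conclusion. The equality $\res M=\res k$ holds, for instance, when $M$ is the direct sum of $k$ and a module that is locally free on the punctured spectrum. Theorems \ref{B} and \ref{C} concern finiteness only, and we obtain no uniform bound on the reducing dimensions involved.

Section \ref{s2} fixes terminology and records examples that limit possible extensions of Theorem \ref{A}. Section \ref{s3} contains the proof of that theorem, and Section \ref{s4} the proofs of Theorems \ref{B} and \ref{C}.

\section{Definitions and examples}\label{s2}

From now on $\Hdim$ stands for $\pd$ or $\Gdim$. The \emph{syzygies} of $M$ are the modules $\Omega^iM$, $i\ge0$, given by a minimal free resolution; they include $\Omega^0M=M$.

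\begin{chunk}\label{def}(\textbf{Reducing dimensions} \cite[Definition 2.5]{AT})
The number $\rHdim_R(M)$ is the infimum of the integers $r\ge0$ for which there are exact sequences
\[
0\to K_{i-1}^{\oplus a_i}\to K_i\to\Omega^{n_i}K_{i-1}^{\oplus b_i}\to0\qquad(1\le i\le r)
\]
with $a_i,b_i\ge1$, $n_i\ge0$, $K_0=M$ and $\Hdim_R(K_r)<\infty$. It does not change when a free summand is added to $M$; see \cite[Proposition 3.8]{CDKM2}.

The original definition in \cite{AC} asks for $n_i\ge1$. Finiteness in that sense implies finiteness in ours, so the results of Section \ref{s3} hold for both definitions. Section \ref{s4} makes essential use of sequences with $n_i=0$.
\end{chunk}

\begin{chunk}\label{confl}(\textbf{Conflations})
Write $X\approx Y$ if $X$ and $Y$ become isomorphic after adding free summands. We say that there is a \emph{conflation} $X\to Y\to Z$ if there is an exact sequence $0\to X'\to Y'\to Z'\to0$ with $X'\approx X$, $Y'\approx Y$ and $Z'\approx Z$. Examples are the split conflations $X\to X\oplus Z\to Z$ and the conflations $\Omega Z\to0\to Z$. Direct sums of conflations are conflations.

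Pulling back along a free cover of $Z$ \emph{rotates} a conflation $X\to Y\to Z$ to a conflation $\Omega Z\to X\to Y$. Further rotations give
\[
\Omega Y\to\Omega Z\to X,\qquad \Omega X\to\Omega Y\to\Omega Z,\qquad \Omega^2Z\to\Omega X\to\Omega Y .
\]
All classes of modules below are understood to be closed under $\approx$.
\end{chunk}

\begin{chunk}\label{sub}(\textbf{Subcategories})
For a class $\cA$ of modules, $\langle\cA\rangle$ is the smallest class that contains $\cA$ and $R$ and is closed under extensions and direct summands. The class $\thick M$ is the smallest one that contains $M$ and $R$, is closed under direct summands, and contains the third term of a short exact sequence whenever it contains the other two. We use the following facts.
\begin{enumerate}[\rm(i)]
\item One has $\Omega\langle\cA\rangle\subseteq\langle\Omega\cA\rangle$ and $\res M=\langle\Omega^iM\mid i\ge0\rangle$. In particular $\Omega(\res M)\subseteq\res\Omega M$. These statements follow from \ref{confl}.
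\item If $N\in\thick M$, then $\Omega^iN\in\res M$ for $i\gg0$. Indeed, by \ref{confl} the modules $N$ with this property form a class with the closure properties that define $\thick M$.
\item The class $\res k$ consists of the modules that are locally free on the punctured spectrum, and it equals $\langle k,\Omega k,\dots,\Omega^dk\rangle$, where $d=\dim R$; see \cite[Theorem 2.4]{T2} and \cite[Theorem 4.1]{BHST}.
\end{enumerate}
\end{chunk}

The next observation is a variant of the arguments in \cite[Theorems 3.9 and 3.12]{CDKM}.

\begin{lem}\label{emb}
Assume $\rHdim_R(M)<\infty$.
\begin{enumerate}[\rm(i)]
\item There is an exact sequence $0\to M\to P\to C\to0$ with $\Hdim_R(P)<\infty$ and $C\in\res M$.
\item There is an exact sequence $0\to M\to P'\to C'\to0$ with $\pd_R(P')<\infty$ and $\depth C'\ge\min\{\depth M,\depth R\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The modules $K_i$ in \ref{def} lie in $\res M$. Embed $K_{i-1}$ in $K_i$ through the first summand of $K_{i-1}^{\oplus a_i}$. The cokernel is an extension of $\Omega^{n_i}K_{i-1}^{\oplus b_i}$ by $K_{i-1}^{\oplus(a_i-1)}$, so it lies in $\res M$. Compose these embeddings and take $P=K_r$.

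(ii) As $\Gdim_R(P)<\infty$, the module $P$ embeds in a module $P'$ of finite projective dimension with $P'/P$ totally reflexive; see \cite[Lemma 2.17]{CFH}. The modules of depth at least $\min\{\depth M,\depth R\}$ form a resolving subcategory. It contains $M$ and $P'/P$, hence $C$, and hence $C'=P'/M$.
\end{proof}

\begin{chunk}\label{gid}(\textbf{Gorenstein injective dimension})
For complexes $D$ and $I$, let
\[
\varepsilon^D_I\colon D\Lotimes_R\RHom_R(D,I)\longrightarrow I
\]
be the evaluation morphism in the derived category. Besides the inequality $\Gid_R\le\id_R$, we need three properties of $\Gid_R$.
\begin{enumerate}[\rm(i)]
\item If $R$ has a dualizing complex $D$, and $I$ is a complex with bounded homology and $\Gid_R(I)<\infty$, then $\varepsilon^D_I$ is an isomorphism \cite[Theorem 4.4]{CFH}.
\item If $M$ is a module with $\Gid_R(M)<\infty$, then $\Gid_{\widehat R}(\widehat M)<\infty$ \cite[Theorem 3.6]{FF}.
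\item If $M\neq0$ and $\Gid_R(M)<\infty$, then $\depth M\le\depth R$.
\end{enumerate}
To see (iii), note that a Gorenstein injective module is an $n$th cosyzygy for every $n$, so its local cohomology vanishes in positive degrees. Therefore $\HH^i_\m(M)=0$ for $i>\Gid_R(M)$. Finally, $\Gid_R(M)=\depth R$ by \cite[Corollary 2.5]{KTY}.
\end{chunk}

\begin{eg}\label{eg1}
Suppose that $\m^2=0$ and that $R$ is not Gorenstein. The exact sequence $0\to\m\to R\to k\to0$ shows that $k$-vector spaces have finite reducing projective dimension. Let $E$ be the injective hull of $k$. Then $\id_R(E)=0$, and $\rpdim_R(\Omega E)<\infty$ because $\m\,\Omega E=0$. So in Theorem \ref{A}(ii) it is not enough to assume that a syzygy of $M$ has finite reducing dimension.
\end{eg}

\begin{eg}\label{eg2}
The ring $R=k[\![t^3,t^4,t^5]\!]$ is not Gorenstein, and it has an ideal isomorphic to its canonical module. So the condition $\depth N=0$ in Theorem \ref{A}(iv) cannot be replaced by $N\ne0$.
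\end{eg}

\section{Testing the Gorenstein property via modules of finite Gorenstein injective dimension}\label{s3}

The results of this section rest on the next proposition. Its proof interchanges two copies of $D$. The same interchange gives the involution of $\Hom_R(E,R)$ that Huneke and Vraciu \cite{HV} use over Artinian rings.

\begin{prop}\label{flip}
Let $D$ be a complex with finitely generated total homology. Let $I$ and $B$ be complexes, and assume that $\varepsilon^D_I$ is an isomorphism. If a morphism $f\colon I\to\RHom_R(D,B)$ in the derived category satisfies $\Ext^i_R(k,f)\ne0$ for some $i$, then $D$ is isomorphic to a shift of $R$.
\end{prop}

\begin{proof}
Replace $D$ by its minimal free resolution, and replace $I$ and $B$ by K-injective resolutions. Set $V=D/\m D$; this is a complex with zero differential. We must prove that $\dim_kV=1$.

The functor $\Phi=\Hom_R(D,-)$ computes $\RHom_R(D,-)$ and preserves K-injective complexes. Morphisms in the derived category with K-injective target are homotopy classes of chain maps, so we regard $f$ as a chain map $I\to\Phi B$.

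Let $Y$ be a complex. Under adjunction, a morphism of the form $\Phi(h)\colon\Phi I\to\Phi Y$ corresponds to $h\circ\varepsilon^D_I$. Since $\varepsilon_I^D$ is invertible, every morphism $\Phi I\to\Phi Y$ in the derived category has this form. We apply this with $Y=\Phi B$. The complex $\Phi\Phi B\cong\Hom_R(D\otimes_RD,B)$ has the automorphism $\tau$ given by
\[
\tau(g)(u)(u')=(-1)^{|u||u'|}\,g(u')(u).
\]
Hence there is a chain map $f'\colon I\to\Phi B$ such that
\begin{equation}\tag{\ref{flip}.1}\label{htp}
\tau\circ\Phi(f)\ \text{ is homotopic to }\ \Phi(f').
\end{equation}

Write $\soc Y=\Hom_R(k,Y)$ for the subcomplex of $Y$ annihilated by $\m$. If $Y$ is K-injective, the homology of $\soc Y$ is $\Ext_R(k,Y)$. Chain maps and homotopies restrict to these subcomplexes. Moreover
\[
\soc\Phi Y=\Hom_k(V,\soc Y)\qquad\text{and}\qquad\HH(\soc\Phi Y)=\Hom_k(V,\HH(\soc Y)).
\]
By hypothesis there is a homogeneous cycle $x\in\soc I$ such that $f(x)$ is not a boundary in $\soc\Phi B$. So there is a homogeneous $w\in V$ such that the cycle $f(x)(w)$ is not a boundary in $\soc B$. In particular $w\neq0$.

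Suppose $\dim_kV\ge2$. Choose a homogeneous basis of $V$ containing $w$, and let $v\ne w$ be another element of it. Let $\alpha\colon V\to\soc I$ be the $k$-linear map that sends $v$ to $x$ and all other basis elements to $0$. Then $\alpha$ is a homogeneous cycle of $\soc\Phi I$. By \eqref{htp}, the element
\[
\tau(f\circ\alpha)-f'\circ\alpha\ \in\ \soc\Phi\Phi B=\Hom_k(V,\Hom_k(V,\soc B))
\]
is a boundary. Evaluating it first at $w$ and then at $v$, we find that
\[
\pm f(\alpha(v))(w)-f'(\alpha(w))(v)=\pm f(x)(w)
\]
is a boundary in $\soc B$. This contradicts the choice of $w$.
\end{proof}

Recall that a complex $D$ with finitely generated total homology is \emph{semidualizing} if the homothety morphism $R\to\RHom_R(D,D)$ is an isomorphism.

\begin{thm}\label{maps}
Let $M$ be a module with $\rGdim_R(M)<\infty$ and $t:=\depth M\le\depth R$. Let $g\colon I\to M$ be a morphism in the derived category with $\Ext^t_R(k,g)\ne0$.
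\begin{enumerate}[\rm(i)]
\item If $D$ is a semidualizing complex and $\varepsilon^D_I$ is an isomorphism, then $D$ is isomorphic to a shift of $R$.
\item Assume that $I$ is a module with $\Gid_R(I)<\infty$, or a complex with finitely generated total homology and $\id_R(I)<\infty$. Then $R$ is Gorenstein.
\end{enumerate}
\end{thm}

\begin{proof}
Take the sequence $0\to M\to P'\to C'\to0$ of Lemma \ref{emb}(ii). As $\Ext^{t-1}_R(k,C')=0$, the map $\Ext^t_R(k,M)\to\Ext^t_R(k,P')$ is injective. So the composite $f\colon I\to M\to P'$ satisfies $\Ext^t_R(k,f)\ne0$.

(i) Since $\pd_R(P')<\infty$, there are isomorphisms
\[
P'\cong\RHom_R(D,D)\Lotimes_RP'\cong\RHom_R(D,D\Lotimes_RP').
\]
Now Proposition \ref{flip} applies to $f$, with $B=D\Lotimes_RP'$.

(ii) The morphism $\widehat R\otimes_Rf$ is nonzero on $\Ext^t_{\widehat R}(k,-)$ by faithful flatness, and its target has finite projective dimension over $\widehat R$. Its source has finite Gorenstein injective dimension over $\widehat R$. In the first case this is \ref{gid}(ii), and in the second it holds because Bass numbers do not change under completion. Let $D$ be a dualizing complex for $\widehat R$. By \ref{gid}(i), the argument for (i) applies over $\widehat R$ and shows that $D$ is a shift of $\widehat R$. Thus $\widehat R$ is Gorenstein, and so is $R$.
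\end{proof}

We can now answer Question \ref{q}.

\begin{thm}\label{gor}
The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $R$ is Gorenstein.
\item Some module $M\ne0$ satisfies $\id_R(M)<\infty$ and $\rGdim_R(M)<\infty$.
\item Some module $M\ne0$ satisfies $\Gid_R(M)<\infty$ and $\rGdim_R(M)<\infty$.
\item Some module $M$ with $\rGdim_R(M)<\infty$ has a submodule $N$ with $\depth N=0$ and $\Gid_R(N)<\infty$.
\item Every module of finite length has finite reducing Gorenstein dimension.
\end{enumerate}
\end{thm}

\begin{proof}
If $R$ is Gorenstein, all modules have finite Gorenstein dimension, so (v) holds. The quotient of $R$ by a maximal regular sequence serves as $M$ in (ii), and as both $M$ and $N$ in (iv). Clearly (ii) implies (iii).

(iii)$\implies$(i): By \ref{gid}(iii) we have $\depth M\le\depth R$. Apply Theorem \ref{maps}(ii) to the identity map of $M$.

(iv)$\implies$(i): The inclusion $N\to M$ is nonzero on $\Hom_R(k,-)$. Apply Theorem \ref{maps}(ii) with $t=0$.

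(v)$\implies$(i): Let $E$ be the injective hull of $k$, let $K$ be the Koszul complex on generators of $\m$, and set $I=\Hom_R(K,E)$. This is a bounded complex of injective modules whose homology has finite length. The complex $\soc I$ has zero differential, so the projection $\pi\colon I\to I^0=E$ is nonzero on $\Ext^0_R(k,-)$. Resolving $I$ by finitely generated free modules, we see that $\pi$ factors in the derived category through a finitely generated submodule $M\neq0$ of $E$. The module $M$ has finite length, and Theorem \ref{maps}(ii) applies to $I\to M$ with $t=0$.
\end{proof}

Theorem \ref{maps} also has a consequence for semidualizing modules. Every module $M$ in the Bass class of such a module $D$ has the property that $\varepsilon^D_M$ is an isomorphism.

\begin{cor}
Let $R$ be Cohen--Macaulay and let $D$ be a semidualizing module. If the Bass class of $D$ contains a module $M\ne0$ with $\rGdim_R(M)<\infty$, then $D\cong R$.
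\end{cor}

\begin{proof}
We have $\depth M\le\dim R=\depth R$. Apply Theorem \ref{maps}(i) to the identity map of $M$.
\end{proof}

\section{Testing finiteness of reducing dimensions via syzygies and the residue field}\label{s4}

In this section a module $M$ is called \emph{reducible} if $\rHdim_R(M)<\infty$. Our first goal is the following converse of Lemma \ref{emb}(i).

\begin{thm}\label{desc}
A module $M$ is reducible if and only if both conditions below hold.
\begin{enumerate}[\rm(a)]
\item There is an exact sequence $0\to M\to P\to C\to0$ with $\Hdim_R(P)<\infty$ and $C\in\res M$.
\item Some syzygy of $M$ is reducible.
\end{enumerate}
\end{thm}

\begin{chunk}\label{moves}
Write $X\red Y$ if there are modules $X=X_0,X_1,\dots,X_r\approx Y$, with $r\ge0$, and conflations $X_{i-1}^{\oplus a_i}\to X_i\to\Omega^{n_i}X_{i-1}^{\oplus b_i}$ with $a_i,b_i\ge1$ and $n_i\ge0$. For example, $X\red X\oplus\Omega^nX$ for every $n\ge0$.
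\begin{enumerate}[\rm(i)]
\item If $X\red Y$ and $Y$ is reducible, then so is $X$. Indeed, by adding and splitting off free summands, a conflation $X^{\oplus a}\to Y\to\Omega^nX^{\oplus b}$ yields an exact sequence
\[
0\to(X\oplus F)^{\oplus a}\to Y'\to\Omega^n(X\oplus F)^{\oplus b}\to0
\]
with $F$ free and $Y'\approx Y$. Free summands do not affect reducibility, by \ref{def}.
\item If $X\red Y$ and $U$ is any module, then $X\oplus U\red Y\oplus U\oplus U'$, where $U'$ is a finite direct sum of syzygies of $U$. To see this, add a split conflation at each step.
\item Syzygies and finite direct sums of reducible modules are reducible. Indeed, applying $\Omega^{j_1}\oplus\dots\oplus\Omega^{j_q}$ to the sequences in \ref{def} shows that a finite direct sum of syzygies of one reducible module is reducible. If $X$ and $U$ are reducible, then (ii) gives $X\oplus U\red Y\oplus U''$ with $\Hdim_R(Y)<\infty$ and $U''$ reducible. A second use of (ii) leads to a module of finite $\Hdim$.
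\end{enumerate}
\end{chunk}

All the theorems of this section are derived from the next proposition, which is proved at the end of the paper.

\begin{prop}\label{key}
Let $M\to P\to C$ be a conflation with $\Hdim_R(P)<\infty$ and $C\in\res M$. Let $L\in\Omega(\res M)$ be a reducible module with $\res L=\res\Omega M$. Assume that
\begin{enumerate}[\rm(1)]
\item $L=\Omega M$, or
\item $\res L=\langle L,\Omega L,\dots,\Omega^sL\rangle$ for some $s\ge0$.
\end{enumerate}
Then $M$ is reducible.
\end{prop}

\begin{proof}[Proof of Theorem \ref{desc}]
The conditions are necessary by Lemma \ref{emb}(i). Conversely, (a) gives for each $i\ge0$ a conflation $\Omega^iM\to\Omega^iP\to\Omega^iC$ with $\Omega^iC\in\res\Omega^iM$. By Proposition \ref{key}(1), the module $\Omega^iM$ is reducible whenever $\Omega^{i+1}M$ is. Now use (b) and descending induction.
\end{proof}

To use case (2) of the proposition, we need the following finiteness property.

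\begin{lem}\label{window}
If $\rpdim_R(N)<\infty$, then $\res N=\langle N,\Omega N,\dots,\Omega^sN\rangle$ for some $s\ge0$.
\end{lem}

\begin{proof}
We use induction on $\rpdim_R(N)$. The claim is clear when $\pd_R(N)<\infty$. Otherwise, take an exact sequence $0\to N^{\oplus a}\to K\to\Omega^nN^{\oplus b}\to0$ with $\rpdim_R(K)<\rpdim_R(N)$. By induction $\res K=\langle K,\dots,\Omega^{q}K\rangle$ for some $q$, and this class is contained in $\cX=\langle N,\dots,\Omega^{q+n}N\rangle$. The conflations
\[
\Omega^{i+1}K\to\Omega^{i+n+1}N^{\oplus b}\to\Omega^iN^{\oplus a}
\]
show that $\Omega^iN\in\cX$ implies $\Omega^{i+n+1}N\in\cX$. Hence $\cX$ contains all syzygies of $N$.
\end{proof}

\begin{thm}\label{inv}
Let $M$ and $N$ be modules with $\thick M=\thick N$. Assume that $\Hdim=\pd$, or that $\thick M=\thick k$. If $N$ is reducible, then $\Omega^iM$ is reducible for all $i\gg0$.
\end{thm}

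The case $\thick M=\thick k$ requires one more lemma. The construction in its proof, which shrinks a nonfree locus, comes from \cite{T1}.

\begin{lem}\label{punct}
Assume that $M\in\res k$ embeds in a module of finite projective dimension; for instance, $M=k$. Then there is an exact sequence $0\to M\to P\to C\to0$ with $\pd_R(P)<\infty$ and $C\in\res k$.
\end{lem}

\begin{proof}
The module $k$ satisfies the hypothesis, as it embeds in the quotient of $R$ by a maximal regular sequence.

Let $M\subseteq Q$ with $\pd_R(Q)<\infty$. Let $\xi\in\Ext^1_R(Q,\Omega Q)$ be the class of the syzygy sequence, and let $x\in\m$. By \ref{sub}(iii), $\Ext^1_R(M,\Omega Q)$ has finite length, so $x^n\xi$ restricts to zero on $M$ for some $n\geq1$. Therefore $M$ embeds in the middle term $Q'$ of an extension representing $x^n\xi$. We have $\pd_R(Q')<\infty$, and $Q'_\fp$ is free if $x\notin\fp$ or if $Q_\fp$ is free. Repeating this for each element of a generating set of $\m$, we may assume that $Q$ is locally free on the punctured spectrum.

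A generating set of $\Hom_R(M,R)$ defines a map from $M$ to a free module $F$. This map is split injective at every prime $\fp\neq\m$, because $M_\fp$ is free. The resulting map $M\to P:=Q\oplus F$ is injective, and its cokernel is locally free on the punctured spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Put $X=N$ if $\Hdim=\pd$, and $X=k$ otherwise. Then $\thick X=\thick M$. By Lemmas \ref{emb}(i) and \ref{window} in the first case, and by Lemma \ref{punct} and \ref{sub}(iii) in the second, $X$ has two properties:
\begin{itemize}
\item there is a conflation $X\to P\to C$ with $\pd_R(P)<\infty$ and $C\in\res X$;
\item $\res X=\langle X,\dots,\Omega^qX\rangle$ for some $q$.
\end{itemize}
Set $t=\depth R$. For $i\ge t$ the module $\Omega^iP$ is free, so $\Omega^iX\approx\Omega^{i+1}C\in\res\Omega^{i+1}X$. Thus the class $\cX=\res\Omega^iX$ does not depend on $i\ge t$. By \ref{sub}(i) it equals $\langle\Omega^tX,\dots,\Omega^{t+q}X\rangle$.

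Let $Y$ be $M$ or $N$. As $Y\in\thick\Omega^tX$, we get $\Omega^iY\in\cX$ for $i\gg0$ from \ref{sub}(ii). As $X\in\thick\Omega^iY$, the same fact gives $\cX\subseteq\res\Omega^iY$ for every $i$. So there is an integer $j$ with
\[
\res\Omega^iM=\cX=\res\Omega^iN\qquad\text{for all } i\ge j.
\]
Set $M'=\Omega^{j+1}M$ and $L=\Omega^{j+1}N$. In the conflation $M'\to0\to\Omega^jM$ the last term lies in $\res M'$. The module $L$ is reducible, lies in $\Omega(\res M')$, and satisfies $\res L=\cX=\res\Omega M'$. For large $s$, the finitely many modules $\Omega^tX,\dots,\Omega^{t+q}X$ all lie in $\langle L,\dots,\Omega^sL\rangle$, so this class equals $\res L$. By Proposition \ref{key}(2), $M'$ is reducible, and hence so are its syzygies.
\end{proof}

Since $\thick\Omega^iN=\thick N$, Theorem \ref{inv} gives the last assertion of Theorem \ref{B}. We turn to the residue field.

\begin{thm}\label{resfield}
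The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $k$ is reducible.
\item $k\in\thick N$ for some reducible module $N$.
\item Every module $M$ that embeds in a module of finite projective dimension and satisfies $\res M=\res k$ is reducible.
\end{enumerate}
\end{thm}

\begin{proof}
For (iii)$\implies$(i) take $M=k$, and for (i)$\implies$(ii) take $N=k$. Assume (ii). We first replace $N$ by a reducible module that generates $\thick k$.

Let $K$ be the Koszul complex on generators $x_1,\dots,x_e$ of $\m$. For a module $Y$ with minimal free resolution $F$, let $T(Y)$ be the cokernel of $(F\otimes_RK)_{e+1}\to(F\otimes_RK)_e$. The complex $F\otimes_RK$ is exact in degrees above $e$, so its part in degrees at least $e$ is a minimal free resolution of $T(Y)$. This has the following consequences.
\begin{itemize}
\item $T$ commutes with direct sums and with $\Omega$, and $T(R)=R$. By the horseshoe lemma, $T$ preserves conflations.
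\item Filtering $K$ by degree, we see that $T(Y)$ is an iterated extension of syzygies of $Y$. So $T$ preserves finiteness of $\Hdim$, and hence reducibility.
\item $T(Y)\in\res k$, because $F\otimes_RK$ is split exact at every prime $\fp\neq\m$.
\item $T(k)\cong\bigoplus_{i=0}^e(\Omega^{e-i}k)^{\oplus\binom ei}$, because $k\otimes_RK$ has zero differential. In particular, $k$ is a direct summand of $T(k)$.
\end{itemize}
By the first property, $k\in\thick N$ implies $T(k)\in\thick T(N)$. Therefore $T(N)$ is a reducible module with $\thick T(N)=\thick k$.

Now let $M$ be as in (iii). Then $\thick M=\thick k$, so a syzygy of $M$ is reducible by Theorem \ref{inv}. Lemma \ref{punct} provides condition (a) of Theorem \ref{desc}, and so $M$ is reducible.
\end{proof}

The ring $R$ is \emph{dominant} if $k\in\thick N$ for every module $N$ of infinite projective dimension. Burch rings and rings with quasi-decomposable maximal ideal are dominant by Takahashi \cite{T3}, and Golod rings are dominant by Kobayashi and Mifune \cite{KM}.

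\begin{cor}\label{dom}
Let $R$ be dominant, and assume that $0<\rpdim_R(N)<\infty$ for some module $N$. Let $M$ be a module with $\pd_{R_\fp}(M_\fp)<\infty$ for all primes $\fp\ne\m$.
\begin{enumerate}[\rm(i)]
\item One has $\rpdim_R(\Omega^iM)<\infty$ for all $i\gg0$.
\item One has $\rpdim_R(M)<\infty$ if and only if $M$ embeds in a module of finite projective dimension with cokernel in $\res M$.
\item If $R$ is Artinian, then $\rpdim_R(M)<\infty$ if and only if $M$ embeds in a free module.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $\pd_R(M)=\infty$. Theorem \ref{resfield} gives $\rpdim_R(k)<\infty$. A high syzygy of $M$ lies in $\res k$, and $R$ is dominant, so $\thick M=\thick k$. Hence (i) and (ii) follow from Theorems \ref{inv} and \ref{desc}.

Let $R$ be Artinian. Then $k$ embeds in $R$, so $k\in\Omega(\res k)\subseteq\res\Omega k$. It follows from \ref{sub}(i) that $k\in\res\Omega^ik$ for all $i$. By \ref{sub}(ii) we get $k\in\res M$, so $\res M$ contains every module. Thus (iii) is a special case of (ii).
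\end{proof}

\begin{eg}
Let $J$ be a parameter ideal of a two-dimensional regular local ring $S$, and set $R=S/J^2$. This ring has embedding dimension two and is not a complete intersection, so it is Golod \cite[Proposition 5.3.4]{Av}. The module $N=S/J$ is not free, and there is an exact sequence $0\to N^{\oplus2}\to R\to N\to0$. By Corollary \ref{dom}(iii), the $R$-modules of finite reducing projective dimension are exactly the submodules of free modules.
\end{eg}

\subsection*{Proof of Proposition \ref{key}}
The plan is to pass from $M$ to a module $U\oplus Z$ in which $U$ is fixed and $Z$ contains arbitrarily many copies of certain reducible modules. These copies are then used to remove $U$, one layer of a filtration at a time.

Call a module \emph{$\cA$-filtered} if, after adding a free summand, it has a finite filtration whose subquotients are free or belong to $\cA$. Such modules form a class closed under extensions, and $\langle\cA\rangle$ consists of their direct summands. The next lemma lets us avoid direct summands; it is a module version of a device familiar from Thomason's work \cite{Th}.

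\begin{lem}\label{filt}
If $C\in\langle\cA\rangle$, then $C\oplus\Omega C$ is $(\cA\cup\Omega\cA)$-filtered.
\end{lem}

\begin{proof}
Choose $C'$ such that $X=C\oplus C'$ is $\cA$-filtered. Then $\Omega X$ is $\Omega\cA$-filtered. The sum of the split conflation $\Omega C\to C\oplus\Omega C\to C$ and the conflation $\Omega C'\to0\to C'$ is a conflation $\Omega X\to C\oplus\Omega C\to X$.
\end{proof}

\begin{lem}\label{absorb}
Let $\cS$ be a class of reducible modules that contains $0$ and is closed under finite direct sums. Let $\cA$ be a class with $\cA\cup\Omega^2\cA\subseteq\cS$. Let $U\to Q\to C$ be a conflation in which $Q$ is reducible, $\Omega Q\in\cS$, and $C$ is $\cA$-filtered. Then $U\oplus Z$ is reducible for some $Z\in\cS$.
\end{lem}

\begin{proof}
Call a module $X$ \emph{removable} if $X\oplus Z$ is reducible for some $Z\in\cS$. We first prove:
\begin{enumerate}
\item[$(*)$] If there are conflations $X\to X'\to A$ and $B\to X''\to X$ with $A,B\in\cS$ and with $X'$, $X''$ removable, then $X$ is removable.
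\end{enumerate}
By \ref{moves}(iii) there is $Z\in\cS$ such that $X'\oplus X''\oplus Z$ is reducible. Set $Y=X\oplus A\oplus B\oplus Z$. Add the two given conflations to the split conflation with first term $A\oplus Z$ and last term $B\oplus Z$. The result is a conflation
\[
Y\to(X'\oplus X''\oplus Z)\oplus(A\oplus B\oplus Z)\to Y.
\]
Its middle term is reducible, so $Y$ is reducible. This proves $(*)$.

After adding free summands, we may assume that $0\to U\to Q\to C\to0$ is exact and that $C$ has a filtration $0=C_0\subseteq\dots\subseteq C_l=C$ whose subquotients are free or in $\cA$. We prove that $U$ is removable by induction on $l$, for all $Q$ at once. If $l=0$, then $U\cong Q$ is reducible.

Let $l\ge1$. The modules $\Omega(C/C_1)$ and $\Omega C_{l-1}$ are removable, by the induction hypothesis applied with a free middle term. Rotation gives conflations
\[
\Omega C\to\Omega(C/C_1)\to C_1\qquad\text{and}\qquad\Omega^2(C/C_{l-1})\to\Omega C_{l-1}\to\Omega C,
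\]
so $\Omega C$ is removable by $(*)$. Let $U'\subseteq Q$ be the preimage of $C_1$. As $Q/U'\cong C/C_1$, the module $U'$ is removable by induction. The conflations $U\to U'\to C_1$ and $\Omega Q\to\Omega C\to U$, together with $(*)$, show that $U$ is removable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Note that $P\in\res M$. Let $\cE$ be the class of modules $W$ that admit a conflation
\begin{equation}\tag{\ref{key}.1}\label{E}
W\to Q\to C'
\end{equation}
in which $C'\in\res M$ and $Q$ is a finite, possibly empty, direct sum of copies of $P$ and $\Omega P$. Then $M\in\cE$ and $\Omega(\res M)\subseteq\cE\subseteq\res M$. In particular $\cE$ is closed under $\Omega$, and it is clearly closed under finite direct sums. It is also closed under direct summands: if $W_1\oplus W_2\subseteq Q$ has cokernel $C'$, then $Q/W_1$ is an extension of $C'$ by $W_2\in\res M$.

Let $\cR$ be the class of direct summands of the modules $Y\in\cE$ with $M\red Y$.

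\smallskip
\emph{Step 1. The class $\cR$ contains $M$ and is closed under direct summands, $\Omega$, and finite direct sums. If $X\to X'\to X''$ is a conflation with $X,X''\in\cR$ and $X'\in\cE$, then $X'\in\cR$.}

Closure under $\Omega$ follows from $Y\red Y\oplus\Omega Y$. Suppose $M\red Y_1$ and $M\red Y_2$ with $Y_1,Y_2\in\cE$. Two applications of \ref{moves}(ii) give
\[
M\red M\oplus M\red Y_1\oplus M\oplus U_1\red Y_1\oplus Y_2\oplus U_2,
\]
where $U_1$ and $U_2$ are direct sums of syzygies of $M$ and $Y_1$. The last module lies in $\cE$, which proves closure under direct sums. For the final assertion, choose $Y=X\oplus X''\oplus W\in\cE$ with $M\red Y$. Adding a split conflation to the given one yields $Y\to X'\oplus Y\oplus W\to Y$, and the middle term lies in $\cE$.

\smallskip
\emph{Step 2. The class $\cR$ contains all syzygies of $L$ and of $P$.}

By Step 1 and the inclusion $\Omega(\res M)\subseteq\cE$, the class $\{X\in\res M\mid\Omega X\in\cR\}$ is closed under extensions and direct summands. It contains $R$ and the syzygies of $M$, so it equals $\res M$. Hence $L\in\cR$.

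By Lemma \ref{filt}, there is an exact sequence $0\to W_0\to Q\to C'\to0$ with $W_0\approx M\oplus\Omega M$ and $Q\approx P\oplus\Omega P$, in which $C'\approx C\oplus\Omega C$ has a finite filtration whose subquotients are, up to free summands, zero or syzygies of $M$. Let $W_0\subseteq W_1\subseteq\dots\subseteq W_l=Q$ be the preimage of this filtration. Each $W_i$ lies in $\cE$, because $Q/W_i\in\res M$. The modules $W_0$ and $W_i/W_{i-1}$ lie in $\cR$. By Step 1 and induction, all $W_i$ lie in $\cR$. Hence $P\in\cR$.

\smallskip
For $m\ge0$, set
\[
\cX_m=\langle P,L,\Omega L,\dots,\Omega^mL\rangle,\qquad
P^+=\bigoplus_{i=0}^3\Omega^iP,\qquad
S_m=P^+\oplus\bigoplus_{i=0}^{m+3}\Omega^iL.
\]

\emph{Step 3. There are an integer $m\ge0$, a conflation \eqref{E} with $C'\in\cX_m$, and a reducible module $G$ such that $M\red W\oplus S_m\oplus G$.}

The union of the classes $\cX_m$ is closed under extensions and direct summands. It contains $P$ and $\res L=\res\Omega M$. The conflation $\Omega C\to M\to P$ shows that it also contains $M$, and hence all of $\res M$.

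In case (2) this union equals $\cX_s$. Since $S_s\in\cR$, we have $M\red W\oplus S_s$ for some $W\in\cE$. So we can take $m=s$ and $G=0$.

In case (1), first choose $W\in\cE$ with $M\red W\oplus P^+$, together with a conflation \eqref{E}. Then choose $m$ with $C'\in\cX_m$. Applying the move $Y\red Y\oplus\Omega Y$ exactly $m+4$ times gives $M\red M\oplus G_0$, where $G_0$ is a direct sum of syzygies of $L=\Omega M$ in which each of $L,\dots,\Omega^{m+3}L$ occurs. By \ref{moves}(ii),
\[
M\oplus G_0\red W\oplus P^+\oplus G_0\oplus G_1,
\]
where $G_1$ is again a direct sum of syzygies of $L$. The last module has the required form.

\smallskip
\emph{Step 4. The module $M$ is reducible.}

Set $U=W\oplus\Omega W$. There is a conflation $U\to Q\oplus\Omega Q\to C'\oplus\Omega C'$. By Lemma \ref{filt}, its last term is $\cA$-filtered for $\cA=\{P,\Omega P,L,\dots,\Omega^{m+1}L\}$. Let $\cS$ be the class of finite direct sums of copies of the modules $\Omega^iP$ with $0\le i\le3$ and $\Omega^iL$ with $0\le i\le m+3$. The hypotheses of Lemma \ref{absorb} hold, so $U\oplus Z$ is reducible for some $Z\in\cS$.

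Set $Y=(S_m\oplus G)\oplus\Omega(S_m\oplus G)$. Step 3 gives $M\red U\oplus Y$. The sum of the three conflations
\[
W\to W\to0,\qquad\Omega W\to0\to W,\qquad0\to\Omega W\to\Omega W
\]
is a conflation $U\to U\to U$. Adding a split conflation to it, we get $U\oplus X\red U\oplus X^{\oplus2}$ for every module $X$. Consequently
\[
M\red U\oplus Y^{\oplus2^n}\qquad\text{for all }n\ge0.
\]
For large $n$ we can write $Y^{\oplus2^n}\approx Z\oplus Z'$, where $Z'$ is a direct sum of syzygies of $P$, $L$ and $G$. Both $U\oplus Z$ and $Z'$ are reducible, so $M$ is reducible by \ref{moves}.
\end{proof}

\end{document}
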